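\documentclass[aps,prd,preprint,amsmath,amssymb]{revtex4}
\usepackage{bm}

\newcommand{\ppb}{{$\bar{p}p \to \bar{p}n\pi^+$}}
\newcommand{\sla}[1]{\not\!#1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sn}{\bm{\sigma}\!\cdot\!\bm{n}}
\newcommand{\snp}{\bm{\sigma}\!\cdot\!\bm{n}'}

\begin{document}

\title{Proposal for Measuring the Isoscalar $N^*$ Excitation Amplitude
with $\bar{p}p \to \bar{p}n\pi^+$ Reaction}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The $\bar pp\to\bar pn\pi^+$ reaction has been proposed as a clean
source of the Roper resonance because $\sigma$ exchange dominates it
in an effective Lagrangian model. It is shown here that this dominance
is not needed. For pseudoscalar and $\sigma$ exchanges with arbitrary
vertices, the difference of two slices of the unpolarized Dalitz plot
at fixed momentum transfers is a constant plus a term linear in the
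$\sigma N\to\pi N$ amplitude. The $\Delta$ and $N^*$ resonances
produced by pion exchange leave no structure in this $n\pi^+$ spectrum
at any beam energy. It gives access to the pole position, phase motion
and spin-parity of each $N^*$ coupled to $N\sigma$ and $N\pi$. With
further charge channels, the isolation of the isoscalar excitation is
extended to vector exchanges and rescattering. With published
couplings, the Roper signal is estimated to be 10\%--20\% of the
resonant intensity at beam energies of 1.55 and 2.88 GeV.
\end{abstract}

\maketitle

\section{Introduction}
\label{s1}

The response of the nucleon to a scalar-isoscalar probe bears on two
open questions of baryon spectroscopy. One is whether the Roper
resonance $N^*(1440)$ is a radial excitation with a meson
cloud~\cite{burkert} or is generated by $\pi N$ and $\sigma N$
rescattering~\cite{thomas}. The other is whether some of the missing
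quark-model states~\cite{capstick} can be reached through their
coupling to $N\sigma$. There is no $\sigma$ beam, so this response has
to be separated from other mechanisms in a production reaction.

Several reactions have been used to expose the Roper resonance. In
$\alpha p$ scattering~\cite{morsch} the probe is isoscalar, but the
signal lies on a large background from $\Delta$ excitation of the
projectile. Hirenzaki, Fern\'andez de C\'ordoba and Oset~\cite{hir}
showed that the two processes interfere appreciably, and separated
them with a model. The isospin-zero part of $NN\to NN\pi$ is free of
the $\Delta$ and shows a peak near 1370 MeV~\cite{wasa,clement}. It is
an intensity, however, and it mixes isoscalar and pion exchanges.
Charmonium decays also remove the $\Delta$~\cite{bes,charm}, but they
do not select states by their coupling to $N\sigma$.

Wu, Ouyang and Zou~\cite{woz} proposed the \ppb\ reaction for the
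PANDA experiment, and the approach was later extended to two
pions~\cite{cao}. In their model, Roper excitation by $\sigma$
exchange is the dominant contribution near a beam energy of 1.5 GeV.
This advantage rests on the relative size of the diagrams, for which
they quote an uncertainty of 30\%--50\%. The $\Delta$, the $N^*$
produced by pion exchange, and the reflections of their antiparticles
all remain in the $n\pi^+$ spectrum. They have to be modeled before a
resonance parameter can be extracted.

In this work we replace dominance by an exact cancellation, which
holds for any couplings, form factors and resonance content. The
$\bar\Delta$ serves as a reference wave, and the isoscalar excitation
is observed at the level of the amplitude. We first obtain the result
for spinless exchanges, where the \ppb\ channel alone is sufficient.
We then treat more general production mechanisms with the help of the
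other charge channels.

Our tools have earlier sources. Subtracting the two sides of a
resonance band to find the phase of a crossing amplitude is the
amplitude difference method of Bediaga and de Miranda~\cite{bediaga}
for $D$ decays. There the line shape of the band and any other
amplitudes in the crossing region must be known. We also use the
azimuthal isotropy of spinless exchange found by Treiman and
Yang~\cite{ty}, spin traces familiar from the one-pion-exchange
model~\cite{fs}, and the three-amplitude isospin analysis of $NN\to
N(N\pi)$~\cite{boggild}. What is new, to our knowledge, is that in
$\bar NN\to\bar NN\pi$ they combine into a filter which removes
unknown backgrounds, including reflections, and retains only
resonances excited by isoscalar exchange.

The identities are derived in Sec.~\ref{s2}. In Sec.~\ref{s3} we turn
them into observables, estimate the signal, compare with the $pp$
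reaction, and discuss initial and final state interactions (ISI and
FSI).

\section{Formalism and ingredients}
\label{s2}

We consider $N(p_1)+\bar N(p_2)\to N(p_1')+\bar N(p_2')+\pi(q)$ and
assume conservation of parity, charge conjugation and isospin. The
nucleon and pion masses are $m$ and $\mu$, and
\begin{equation}
s=(p_1+p_2)^2,\qquad s_i=(p_i'+q)^2,\qquad t_i=(p_i'-p_i)^2
\qquad(i=1,2).
\end{equation}
These invariants fix an event up to a rotation about the beam and a
reflection. Hence they determine the unpolarized intensity
$\rho=\frac14\sum_{\rm spins}|{\cal M}|^2$. We normalize $\bar uu=2m$
and write the antibaryon line with $u$ spinors by charge conjugation.

First, we give the general amplitude of \ppb\ for the exchange of
pseudoscalar mesons and isoscalar scalar mesons. We call this the
spinless case. If the pion leaves the baryon line, the exchanged meson
is neutral and may have either parity. If it leaves the antibaryon
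line, the exchanged meson is charged and so cannot be a $\sigma$.
Therefore
\begin{equation}
{\cal M}=(\bar u_1'Xu_1)(\bar u_2'u_2)
+(\bar u_1'Yu_1)(\bar u_2'\gamma_5u_2)
+(\bar u_1'\gamma_5u_1)(\bar u_2'Zu_2).
\label{amp}
\end{equation}
Lorentz invariance, parity and the Dirac equation give
\begin{equation}
X=\gamma_5(A_\sigma+B_\sigma\sla q),\qquad
Y=A_\pi+B_\pi\sla q,\qquad Z=\bar A+\bar B\sla q .
\end{equation}
Here $A_{\sigma,\pi}$ and $B_{\sigma,\pi}$ are arbitrary complex
functions of $(s_1,t_1,t_2)$, and $\bar A$ and $\bar B$ are arbitrary
complex functions of $(s_2,t_1,t_2)$. They contain the meson
propagators, the form factors, direct and crossed baryon poles of any
spin, and any nonresonant terms. Pion emission from a $\sigma\pi\pi$
vertex on the exchanged line adds a function of $t_1$ and $t_2$ to
$A_\sigma$. An overall ISI factor depending on $s$, $t_1$ and $t_2$
may also be included. Thus Eq.~(\ref{amp}) covers every diagram of
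Ref.~\cite{woz} except the $\rho$-meson exchange for $N^*(1520)$,
which is covered in the fifth step below.

Second, we carry out the spin sum. For Dirac matrices on line $i$ we
define
\begin{equation}
\la O,O'\ra_i=\frac12\sum_{\rm spins}(\bar u_i'Ou_i)^*(\bar u_i'O'u_i)
=\frac12{\rm Tr}\left[(\sla p_i'+m)O'(\sla p_i+m)
\gamma^0O^\dagger\gamma^0\right].
\end{equation}
A trace with one $\gamma_5$ vanishes unless it contains four linearly
independent vectors. Only $p_1$, $p_1'$ and $q$ occur on the baryon
line, so $\la X,Y\ra_1=\la\gamma_5,Y\ra_1=0$. The second term of
Eq.~(\ref{amp}) therefore interferes with neither of the others. With
$\la1,1\ra_i=4m^2-t_i$ and $\la\gamma_5,\gamma_5\ra_i=-t_i$, we obtain
at fixed $t_1$ and $t_2$
\begin{equation}
\rho(s_1,s_2)=F(s_1)+G(s_2)+2\,{\rm Re}\left[f(s_1)g^*(s_2)\right],
\label{main}
\end{equation}
where
\begin{eqnarray}
F&=&(4m^2-t_2)\la X,X\ra_1-t_2\la Y,Y\ra_1,\qquad
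G=-t_1\la Z,Z\ra_2,\\
f&=&\la\gamma_5,X\ra_1=-t_1A_\sigma+m(t_2-t_1-\mu^2)B_\sigma,
\label{f}\\
g&=&\la1,Z\ra_2=(4m^2-t_2)\bar A+m(2s_2-2m^2-\mu^2-t_1+t_2)\bar B .
\end{eqnarray}
The last two lines follow from
$\la\gamma_5,\gamma_5\sla q\ra_1=2m\,q\cdot(p_1'-p_1)$ and
$\la1,\sla q\ra_2=2m\,q\cdot(p_2'+p_2)$. The function $f$ contains
$\sigma$ exchange only. The function $g$ is an amplitude for
$\pi^+\bar p\to\pi^+\bar p$ with a virtual incoming pion, and contains
the $\bar\Delta$.

Third, we find how a resonance of given spin and parity enters $f$. In
the $n\pi^+$ rest frame, let the proton and neutron have energies $E$
and $E'$ and directions $\bm n$ and $\bm n'$, with
$x=\bm n\cdot\bm n'$. At fixed $s_1$ and $t_2$, $x$ is linear in
$t_1$. Between Pauli spinors,
\begin{equation}
\bar u_1'\gamma_5u_1\to\alpha\,\sn-\beta\,\snp,\quad
\alpha=\sqrt{(E'+m)(E-m)},\quad\beta=\sqrt{(E'-m)(E+m)} .
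\label{g5}
\end{equation}
Since $\alpha^2-\beta^2=m(\mu^2-t_2)/\sqrt{s_1}$, we have
$\alpha>\beta>0$ inside the physical region. Put $\kappa=J+\frac12$.
The standard projectors~\cite{cgln} on the $\sigma N$ waves with
$l=\kappa-1$ and $l=\kappa$ are $P_\kappa'-(\snp)(\sn)P_{\kappa-1}'$
and $(\snp)(\sn)P_\kappa'-P_{\kappa-1}'$, where $P_\kappa(x)$ are
Legendre polynomials. Multiplication from the left by $\snp$ converts
the final state to the $\pi N$ wave of the same $J^P$. Hence
\begin{equation}
\bar u_1'Xu_1\to\sum_{\kappa\ge1}\left[
a_\kappa^+\left(P_\kappa'\,\snp-P_{\kappa-1}'\,\sn\right)
+a_\kappa^-\left(P_\kappa'\,\sn-P_{\kappa-1}'\,\snp\right)\right].
\label{pw}
\end{equation}
The amplitudes $a_\kappa^+(s_1,t_2)$ belong to
$J^P=\frac12^+,\frac32^-,\frac52^+,\dots$, and $a_\kappa^-(s_1,t_2)$
to the opposite parities. We take half the trace of the product of
Eqs.~(\ref{g5}) and (\ref{pw}), and use
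$xP_\kappa'-P_{\kappa-1}'=\kappa P_\kappa$ and
$P_\kappa'-xP_{\kappa-1}'=\kappa P_{\kappa-1}$. This gives
\begin{equation}
f=\sum_{\kappa\ge1}\kappa\left[
a_\kappa^+(\alpha P_\kappa-\beta P_{\kappa-1})
+a_\kappa^-(\alpha P_{\kappa-1}-\beta P_\kappa)\right].
\label{fpw}
\end{equation}
Every $J^P$ thus appears, with its own polynomial of degree
$J+\frac12$.

The zeros of these polynomials follow from the interlacing of the
zeros of $P_\kappa$ and $P_{\kappa-1}$. The first polynomial
alternates in sign on the $\kappa+1$ points formed by $\pm1$ and the
zeros of $P_{\kappa-1}$. It therefore has $\kappa$ zeros in $-1<x<1$.
The second alternates in sign on the $\kappa$ zeros of $P_\kappa$, is
positive at $x=1$, and tends to $-\infty$ as $x\to+\infty$. It
therefore has exactly $\kappa-1$ zeros in $-1<x<1$.

Fourth, we give the isospin structure, with no assumption on the
mechanism. For a pion with isospin index $a$, every amplitude of
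$\bar NN\to\bar NN\pi$ has the form
\begin{equation}
{\cal M}^a=c_1\,\tau^a\otimes1+c_2\,1\otimes\tau^a
-c_3\,i\epsilon^{abc}\tau^b\otimes\tau^c ,
\end{equation}
where the $c_j$ are spin amplitudes. The first matrix has the outgoing
baryon as its row index, and the second has the incoming antibaryon as
its row index. The charge channels are listed in Table~\ref{tab1}.

\begin{table}[ht]
\begin{tabular}{l c @{\qquad} l c}
\hline\hline
Reaction & Amplitude & Reaction & Amplitude\\
\hline
$\bar pp\to\bar pn\pi^+$ & $\sqrt2(c_1+c_3)$ &
$\bar pn\to\bar pp\pi^-$ & $\sqrt2(c_1-c_3)$\\
$\bar pp\to\bar pp\pi^0$ & $c_1+c_2$ &
$\bar pn\to\bar pn\pi^0$ & $c_2-c_1$\\
$\bar pp\to\bar np\pi^-$ & $\sqrt2(c_2+c_3)$ &
$\bar pn\to\bar nn\pi^-$ & $\sqrt2(c_2-c_3)$\\
\hline\hline
\end{tabular}
\caption{Amplitudes of the charge channels. The intensities in the
last row follow from those in the first row by
$(s_1,t_1)\leftrightarrow(s_2,t_2)$, because of $C$ invariance for
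$\bar pp$ and $G$ invariance for $\bar pn$.}
\label{tab1}
\end{table}

An $N\pi$ system with $I=\frac12$ can be excited with isospin transfer
0 or 1, and one with $I=\frac32$ only with transfer 1. We call the
three amplitudes $S$, $V$ and $D$. Their tensors are $\tau^a\otimes1$,
$\tau^a\tau^c\otimes\tau^c$ and
$(3\delta^{ac}-\tau^a\tau^c)\otimes\tau^c$. The amplitudes $\bar S$,
$\bar V$ and $\bar D$ for the $\bar N\pi$ system have the mirror
tensors, with the order of the matrices reversed. Reducing the
products of Pauli matrices gives the following values of
$(c_1,c_2,c_3)$:
\begin{equation}
\begin{array}{lll}
S:\ (1,0,0),\quad & V:\ (0,1,1),\quad & D:\ (0,2,-1),\\
\bar S:\ (0,1,0), & \bar V:\ (1,0,1), & \bar D:\ (2,0,-1).
\end{array}
\label{vec}
\end{equation}
As a check, the \ppb\ amplitude is $\sqrt2(S+V-D+2\bar V+\bar D)$.
This reproduces the absence of $\bar S$ and the ratio 4 of $\bar N^*$
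to $N^*$ production by pion exchange noted in Ref.~\cite{woz}.

We write $\la\cdot,\cdot\ra$ without a subscript for the spin-averaged
product of complete amplitudes, and label intensities by their final
states. The sum of the three hydrogen channels is
\begin{equation}
\rho_H=\rho_{\bar pn\pi^+}+\rho_{\bar pp\pi^0}+\rho_{\bar np\pi^-}
=2\|c_1+c_3\|^2+\|c_1+c_2\|^2+2\|c_2+c_3\|^2\equiv H(c,c).
\end{equation}
When one argument of the Hermitian form $H$ has the isospin structure
of the $\bar\Delta$, two of the three components of the other argument
cancel:
\begin{equation}
H\big((2,0,-1)\bar D,\,c\big)
=2\la\bar D,\,(c_1+c_3)+(c_1+c_2)-(c_2+c_3)\ra=4\la\bar D,c_1\ra .
\label{sel}
\end{equation}
If a neutron target is also available, Table~\ref{tab1} gives
\begin{equation}
\rho_0\equiv\frac18\left(\rho_{\bar pn\pi^+}+\rho_{\bar pp\pi^-}
-\rho_{\bar np\pi^-}-\rho_{\bar nn\pi^-}\right)
+\frac14\left(\rho_{\bar pp\pi^0}+\rho_{\bar pn\pi^0}\right)
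=\|c_1\|^2 .
\label{rho0}
\end{equation}
This is the counterpart of the usual isospin
projection~\cite{boggild}. It is not yet free of background, because
$c_1=S+\bar V+2\bar D$ contains the reflections of the $\bar\Delta$
and $\bar N^*$.

Fifth, we extend Eq.~(\ref{main}) beyond spinless exchange. Let
${\cal M}={\cal M}_1+{\cal M}_2$. In ${\cal M}_1$, the angular
momentum of the $N\pi$ system along $\bm p_1$, in its rest frame, is
restricted to $|\lambda|\le\Lambda$. The term ${\cal M}_2$ obeys the
mirror condition. We call this the bounded-helicity case. It includes
any set of $N\pi$ and $\bar N\pi$ waves with $J\le\Lambda$ and
arbitrary production amplitudes. It also includes the exchange of
mesons of spin up to $\Lambda-\frac12$ with arbitrary vertices, since
such a meson is collinear with $\bm p_1$ in this frame. The full model
of Ref.~\cite{woz} has $\Lambda=\frac32$.

In the $N\pi$ rest frame, take the $z$ axis along $\bm p_1$ and put
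$\bm p_2'$ in the $xz$ plane. At fixed $s$, $s_1$, $t_1$ and $t_2$,
only the pion azimuth $\phi$ can vary, and
$s_2=m^2+\mu^2+2q\cdot p_2'$ is linear in $\cos\phi$. A component with
given $\lambda$ varies as $e^{i\lambda\phi}$. So the intensity of
${\cal M}_1$ in any charge channel is a trigonometric polynomial in
$\phi$ of degree at most $2\Lambda$. It is even in $\phi$ by parity,
and is therefore a polynomial in $s_2$ of degree at most $2\Lambda$.
In the same way the intensity of ${\cal M}_2$ is such a polynomial in
$s_1$. These polynomials are annihilated by the divided differences on
$2\Lambda+2$ points,
\begin{equation}
{\cal D}_ih=\sum_{j=0}^{2\Lambda+1}
\frac{h(s_i^{(j)})}{\prod_{k\ne j}(s_i^{(j)}-s_i^{(k)})} .
\end{equation}
We decompose ${\cal M}_1$ into $S,V,D$ and ${\cal M}_2$ into
$\bar S,\bar V,\bar D$, and insert Eq.~(\ref{vec}) into the remaining
cross terms. On any grid inside the physical region,
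\begin{eqnarray}
{\cal D}_1{\cal D}_2\,\rho_0&=&2\,{\cal D}_1{\cal D}_2\,{\rm Re}\,
\la\bar V+2\bar D,S\ra,
\label{gen0}\\
{\cal D}_1{\cal D}_2\,\rho_H&=&2\,{\cal D}_1{\cal D}_2\,{\rm Re}
\left[\la4\bar D+5\bar V+\bar S,S\ra+\la\bar S,4D+5V\ra
+9\la\bar V,V\ra\right].
\label{genH}
\end{eqnarray}

Finally, we relate $\rho$ to the cross section. In the overall c.m.\
frame, let $p$ be the beam momentum, $\theta_i$ the angle between
$\bm p_i$ and $\bm p_i'$, and $\chi$ the angle between $\bm p_1'$ and
$-\bm p_2'$. The phase-space element $\delta^4\prod d^3p/2E$ equals
$(\pi/16s)\,ds_1ds_2\,d\cos\theta_1d\psi$, where $\psi$ is the azimuth
of $\bm p_2'$ about $\bm p_1'$. Changing variables to $t_1$ and $t_2$
and adding the two signs of $\psi$ gives
\begin{eqnarray}
\frac{d\sigma}{ds_1ds_2dt_1dt_2}&=&
\frac{\rho}{4096\pi^4s^{3/2}p^3|\bm p_1'||\bm p_2'|\sqrt{\cal G}},
\label{xs}\\
{\cal G}&=&1-\cos^2\theta_1-\cos^2\theta_2-\cos^2\chi
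+2\cos\theta_1\cos\theta_2\cos\chi .
\end{eqnarray}
Thus $\rho$ is measured by weighting each event with a known factor.
Equation~(\ref{main}) keeps its form when averaged over finite bins in
$s_1$ and $s_2$, and the cancellations below survive integration over
a common bin in $t_1$ and $t_2$.

\section{Numerical results and discussion}
\label{s3}

We begin with the spinless case. At fixed $t_1$ and $t_2$, take the
$n\pi^+$ spectra at two values $s_2$ and $s_2'$, for example on the
two sides of the $\bar\Delta$ peak, and subtract them. By
Eq.~(\ref{main}),
\begin{equation}
K(s_1)\equiv\rho(s_1,s_2)-\rho(s_1,s_2')
={\rm const}+2\,{\rm Re}\left[f(s_1)\,\delta g^*\right],
\label{K}
\end{equation}
with $\delta g=g(s_2)-g(s_2')$. A second subtraction removes the
constant:
\begin{equation}
\delta K\equiv K(s_1)-K(s_1')=2\,{\rm Re}\left[\delta f\,\delta
g^*\right],\qquad\delta f=f(s_1)-f(s_1').
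\label{dK}
\end{equation}
This is our main result. Without $\sigma$ exchange $\delta K$ is
exactly zero, whatever the strengths and shapes of the $\Delta$,
$N^*$, $\bar\Delta$ and $\bar N^*$ contributions and whatever the beam
energy. A weakly excited $N^*$ enters at first order in the product of
its $N\sigma$ and $N\pi$ couplings.

These double differences exhaust the linear observables with this
property. Suppose that $\int w\rho\,ds_1ds_2$ vanishes whenever $X=0$.
Keeping only $A_\pi$ makes $\rho$ an arbitrary nonnegative function of
$s_1$, so $\int w\,ds_2=0$. Keeping only $\bar A$ gives
$\int w\,ds_1=0$. The observable then equals
$\int w\,\delta K\,ds_1ds_2$ at fixed $s_1'$ and $s_2'$.

The pole positions can be obtained with no knowledge of the reference
wave, provided that $\delta g\ne0$. The analytic continuation of
Eq.~(\ref{K}) is
${\rm const}+\delta g^*f(s_1)+\delta g\,[f(s_1^*)]^*$. For $s_1$ below
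the real axis, the last term involves $f$ on the upper half of the
physical sheet, where causality allows no poles. Hence the poles of
$K$ below the real axis are exactly those of $f$. By Eq.~(\ref{fpw}),
these are the $N^*$ resonances that couple to both $N\sigma$ and
$N\pi$, and no spin or parity is lost.

The phase motion follows from a third slice. Let $\delta K_a$ and
$\delta K_b$ be measured with reference differences $\delta g_a$ and
$\delta g_b$. Solving the two equations (\ref{dK}) gives
\begin{equation}
\delta f=\frac{\delta K_a\,\delta g_b-\delta K_b\,\delta g_a}
{2i\,{\rm Im}(\delta g_a^*\,\delta g_b)} .
\label{argand}
\end{equation}
The denominator is nonzero when the three values of $g$ are not
collinear, as is the case on a resonance circle. The Argand diagram of
$f$ is then determined point by point up to a translation, with no
parametrization of the Roper resonance. This step needs the shape of
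$g$ across the $\bar\Delta$. An unknown overall factor in $g$ only
rescales and rotates the diagram.

The dependence on $t_1$ gives the spin and parity. The intensity
$\la X,X\ra_1$ is unchanged under
$a_\kappa^+\leftrightarrow a_\kappa^-$, which interchanges $\bm n$ and
$\bm n'$ in Eq.~(\ref{pw}). This is the Minami
ambiguity~\cite{minami}, and it is absent from $f$. A wave with
$J^P=\frac12^+,\frac32^-,\dots$ has $J+\frac12$ nodes in the physical
range of $x$, while one of opposite parity has $J-\frac12$. In
particular, the Roper wave is proportional to
$\alpha x-\beta=(t_1+\alpha^2-\beta^2)/2\beta$, and must change sign
at
\begin{equation}
t_1=-\frac{m}{\sqrt{s_1}}\,(\mu^2-t_2).
\label{node}
\end{equation}
This prediction contains no free parameter and does not depend on the
choice of slices. A $\frac12^-$ wave has no node.

To estimate the size of the signal, we keep the pole terms of the
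Roper resonance $R$ in $f$ and of the $\bar\Delta$ in $g$. At the
crossing point $s_1=M_R^2$, $s_2=M_\Delta^2$, their vertices reduce to
$X\to a\,\snp$ and $Z\to b\,[3y-(\snp)(\sn)]$. In the second
expression the directions, and their cosine $y$, refer to the
antibaryon in the $\bar\Delta$ rest frame. Let $k,k'$ and
$\bar E,\bar E'$ be its initial and final momenta and energies there.
The couplings of Ref.~\cite{woz} give
\begin{eqnarray}
|a|&=&\frac{\sqrt2\,g_{\pi NR}\,g_{\sigma NR}\,g_{\sigma NN}
F_\sigma(t_2)}{m_\sigma^2-t_2}\,\frac{2(M_R+m)\beta}{\Gamma_R},\\
|b|&=&\frac{\sqrt2\,g_{\pi NN}F_\pi(t_1)}{\mu^2-t_1}\,
\frac{8\pi M_\Delta k}{3k'^2}\sqrt{\frac{\bar E+m}{\bar E'+m}} .
\end{eqnarray}
Here $F_\sigma$ and $F_\pi$ are the products of the two vertex form
factors, and the $\pi N\Delta$ coupling has canceled against the
width. The two intensities are $I_R=(4m^2-t_2)|a|^2$ and
$I_\Delta=-t_1(1+3y^2)|b|^2$. Using
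$\bar u_2'u_2\to\eta_+-\eta_-(\snp)(\sn)$ with
$\eta_\pm=[(\bar E'\pm m)(\bar E\pm m)]^{1/2}$, we find for real
couplings
\begin{eqnarray}
|\delta K|&=&2\,|v_1v_2|\sqrt{I_RI_\Delta}\,
\left|{\rm Re}(\delta{\cal B}_R\,\delta{\cal B}_\Delta^*)\right|,
\label{size}\\
v_1&=&\frac{\alpha x-\beta}{\sqrt{-t_1}},\qquad
v_2=\frac{2[\eta_+y-\eta_-P_2(y)]}{\sqrt{(4m^2-t_2)(1+3y^2)}},
\end{eqnarray}
where ${\cal B}=M\Gamma/(M^2-s_i-iM\Gamma)$ for each resonance. The
spin overlaps $v_1$ and $v_2$ are purely kinematical.

We take $m=0.938$, $\mu=0.140$, $m_\sigma=0.55$,
$(M_R,\Gamma_R)=(1.44,0.30)$ and
$(M_\Delta,\Gamma_\Delta)=(1.232,0.118)$, all in GeV. Following
Refs.~\cite{woz,ouyang}, $g^2/4\pi$ is 14.4, 5.69 and 3.20 for
$\pi NN$, $\sigma NN$ and $\sigma NR$, with monopole cutoffs of 1.3,
2.0 and 1.1 GeV. It is $0.51~{\rm GeV}^{-2}$ for $\pi^0NR$, and the
$\pi N\Delta$ vertex has a dipole cutoff of 0.6 GeV. We choose the
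masses $\sqrt{s_1}=1.30$ and 1.50 GeV and $\sqrt{s_2}=1.20$ and 1.28
GeV. Then $\delta{\cal B}_R=0.85-0.30i$,
$\delta{\cal B}_\Delta=0.91+0.18i$, and the last factor in
Eq.~(\ref{size}) is 0.71.

The results for the two beam energies studied in Ref.~\cite{woz} are
listed in Table~\ref{tab2}. In each case all four corners satisfy the
condition $|\theta_1-\theta_2|<\chi<\theta_1+\theta_2$ for the
physical region. The signal is 11\% and 19\% of the resonant
intensity. It hardly changes with the alternative parameters of
Ref.~\cite{woz}, although the separate intensities change by up to
almost a factor of two. These numbers are pole-term estimates
evaluated from the closed formulas above. None of our identities
depends on them.

\begin{table}[ht]
\begin{tabular}{c c c c c c c c}
\hline\hline
\ $T_{\bar p}$ (GeV)\ &\ $t_1$\ &\ $t_2$\ &\ $v_1$\ &\ $v_2$\ &
$I_R$ & $I_\Delta$ &\ $|\delta K|/(I_R+I_\Delta)$\\
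\hline
1.55 &\ $-0.10$\ &\ $-0.25$\ & $0.29$ & $-0.52$ &\ 5.5 (3.6)\ &
\ 5.1 (2.8)\ & 0.11 (0.11)\\
2.88 &\ $-0.15$\ &\ $-0.07$\ & $-0.30$ & $0.96$ &\ 16 (9.3)\ &
\ 7.5 (5.8)\ & 0.19 (0.20)\\
\hline\hline
\end{tabular}
\caption{Estimate of the Roper signal. Momentum transfers are in
GeV$^2$ and intensities in $10^6~{\rm GeV}^{-2}$. Values in
parentheses use the parameters in Table III of Ref.~\cite{woz}, with
its ISI factor 0.19 applied to $I_\Delta$.}
\label{tab2}
\end{table}

The same subtraction does not clean the $pp\to pn\pi^+$ reaction.
There each diagram has a partner with the two initial protons
interchanged. At fixed $t_1$ and $t_2$, the momentum transfers of the
partner vary with both $s_1$ and $s_2$, so the $\Delta^{++}$
contribution is not of the form $F(s_1)+G(s_2)$. The absence of
identical particles is thus a second advantage of the antiproton beam,
in addition to the smaller isospin factor of the $\Delta$.

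So far the ISI has been treated as an overall factor, as in
Ref.~\cite{woz}. Absorption is strong in $\bar pp$ collisions, and
$\omega$ exchange may accompany $\sigma$ exchange~\cite{hir}, so this
should be tested. Equation~(\ref{main}) supplies two tests that use
the data alone. The matrix of double differences $\delta K$, with rows
labeled by $s_1$ and columns by $s_2$, must have rank at most two. In
addition, the shape of $\rho(s_1,s_2)$ at fixed $t_1$ and $t_2$ must
be independent of the beam energy.

If these tests fail, one can use Eqs.~(\ref{gen0}) and (\ref{genH}).
They allow vector exchanges, as well as any spin- and
isospin-dependent ISI and FSI in the production of waves with
$J\le\Lambda$. The amplitude $S$ is then the complete isoscalar
transition, which includes $\sigma$ and $\omega$ exchanges and
rescattering. Equation~(\ref{gen0}) is again linear in $S$ with no
background, but it needs a neutron target. Equation~(\ref{genH}) needs
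only $\bar pn\pi^+$ and $\bar pp\pi^0$ events from hydrogen. Each of
its terms contains $S$ or its mirror image $\bar S$, except for
$\la\bar V,V\ra$. That term involves no $\Delta$ or $\bar\Delta$, and
it vanishes for pion exchange by the trace argument of Sec.~\ref{s2}.

At the $\bar\Delta$ pole $s_\Delta$, hydrogen data suffice even
without a bound on the helicities. We assume only the usual analytic
structure, with resonance poles off the physical sheet and factorized
residues. The continuation of $\rho_H$ is
$H(c(s_1^*,s_2^*),c(s_1,s_2))$. Its pole at $s_2=s_\Delta^*$ comes
from the first argument alone. By isospin conservation, the residue of
$c$ at $s_\Delta$ is $(2,0,-1)\,r_\Delta$. Here $r_\Delta$ is the
product of the $\bar\Delta$ production and decay amplitudes, and has
no resonance poles in $s_1$. Equation~(\ref{sel}) then gives
\begin{equation}
\mathop{\rm Res}_{s_2=s_\Delta^*}\rho_H
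=4\,\la r_\Delta(s_1^*),\,c_1(s_1,s_\Delta^*)\ra .
\label{res}
\end{equation}
At any $N\pi$ resonance, the residue of $c$ is a combination of the
vectors $S$, $V$ and $D$ of Eq.~(\ref{vec}), and only $S$ has a first
component. So the only resonance poles in $s_1$ of Eq.~(\ref{res}) are
those of $N^*$ states excited with zero isospin transfer. This holds
for any production mechanism, including $\bar NN$ rescattering after
the decay.

This generality has a price. Higher differences reduce the signal, and
Eq.~(\ref{res}) requires a fit across the $\bar\Delta$ band. We have
not estimated the statistics needed for either.
Equations~(\ref{argand}) and (\ref{node}) are established only in the
spinless case. Even there one measures a single combination of
$A_\sigma$ and $B_\sigma$, and an absolute $N\sigma$ coupling requires
the normalization of $g$ and of the $\sigma NN$ vertex.

The basic measurement needs no polarization and uses the same events
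as the original proposal. For the first row of Table~\ref{tab2},
$\rho=I_R+I_\Delta$ in Eq.~(\ref{xs}) gives about
$22~{\rm mb/GeV^8}$ at the crossing point. A cell of width
$0.02~{\rm GeV^2}$ in each $s_i$ and $0.01~{\rm GeV^2}$ in each $t_i$
then holds 0.9 nb. At a luminosity of
$10^{31}~{\rm cm^{-2}s^{-1}}$, this is about $2\times10^4$ events per
month before acceptance. Four cells with such a population determine
$\delta K$ to about 1.4\% of the intensity, and many such sets are
recorded together. This rough estimate relies on the model
normalization, and the relative acceptance of the cells must be known
to a similar accuracy.

In summary, the isoscalar excitation of $N^*$ resonances can be
isolated in antiproton-proton collisions whether or not it dominates
the cross section. For spinless exchanges, one subtraction in the
\ppb\ Dalitz plot removes all pion-exchange structures from the
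$n\pi^+$ spectrum. The remainder carries the poles, phase motion and
spin-parities of the states coupled to $N\sigma$. With further charge
channels, the selection of isoscalar excitation survives vector
exchange and rescattering. PANDA could use this to measure the
isoscalar Roper amplitude and to search for weakly excited $N^*$
states.

\end{document}
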